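# Lichnerowicz–Jacobi duality without unimodularity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lichnerowicz–Jacobi (LJ) cohomology and homology are known to be dual when the modular class vanishes, that is, when there is a nowhere-zero top-degree cycle. We prove that the same duality, with untwisted coefficients, holds for many cycles that have zeros. For cleanly vanishing cycles we give an explicit necessary and sufficient condition for duality on all open subsets. Every orientable manifold of dimension at least 2 turns out to carry a non-unimodular Jacobi structure satisfying duality. On orientable surfaces we characterize duality with no hypothesis on the zeros.

## 1. Previously known results

Let $(M,\Lambda,E)$ be a connected Jacobi manifold of dimension $n$. I take the main theorem of de León, López, Marrero and Padrón [1] to be the duality theorem of its title (Theorem 4.3 there, credited to Vaisman [2]): if $M$ is orientable and unimodular, then
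$$H^k_{LJ}(M)\cong H^{LJ}_{n+1-k}(M)\quad\text{for all }k.\tag{1}$$
They also prove that both sides are conformally invariant, and that (1) fails in several non-unimodular examples.

The Poisson and Lie algebroid versions are due to Xu [3] and Evens–Lu–Weinstein [4]. The strongest results I know without unimodularity are *twisted* dualities, which identify homology with cohomology with coefficients in the modular representation. See [4] for Lie algebroids, Huebschmann [5] for Lie–Rinehart algebras, and [6, 7, 8] for Poisson algebras. These give (1) when the modular representation is trivial, but do not decide whether (1) holds otherwise.

This paper addresses that question. To my knowledge Theorems 1, 3 and 4 are new; my account of the literature is from memory.

Two ideas are borrowed. The transverse model in §3 is a form of the one of Dazord–Lichnerowicz–Marle [10]. The principle that non-resonance makes an order of vanishing invisible to cohomology goes back to Deligne [11]; see [12] for a related argument in Poisson geometry.

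## 2. New results

### The complexes

The Poissonization of $M$ is $\tilde M=M\times\mathbb R$ with $\Pi=e^{-t}(\Lambda+\partial_t\wedge E)$. Write $X_H=\{H,\cdot\}$ for its Hamiltonian fields. For open $U\subset M$, put
$$C^k(U)=\{V\in\mathfrak X^k(U\times\mathbb R):\mathcal L_{\partial_t}V=-kV\},\qquad C_k(U)=\{\alpha\in\Omega^k(U\times\mathbb R):\mathcal L_{\partial_t}\alpha=k\alpha\}.$$
These carry the Lichnerowicz differential $\sigma$ and the Koszul–Brylinski differential $\delta=i_\Pi d-di_\Pi$.

They are the LJ complexes of [1], via
$$(P,Q)\mapsto e^{-kt}(P+\partial_t\wedge Q),\qquad(\alpha,\beta)\mapsto e^{kt}(\alpha+\beta\wedge dt).$$
Indeed, $\{e^tg,e^th\}=e^t\{g,h\}_M$ and $\{e^tg,h\}=\Lambda(dg,dh)+gE(h)$. So the Chevalley–Eilenberg formulas for $\sigma$ and $\delta$ become the defining formulas of [1, §§3.1, 4.1]. A conformal change by $a>0$ only replaces $t$ by $t+\log a$, so everything below is conformally invariant.

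We use the following form of twisted duality [4]. On a Poisson $N$-manifold, $\nabla_{dH}\nu=\mathcal L_{X_H}\nu$ defines a representation of the cotangent Lie algebroid on $N$-forms. The map $V\otimes\nu\mapsto i_V\nu$ identifies the algebroid complex with these coefficients with $(\Omega^{N-\bullet},\delta)$, up to signs depending only on the degree. We suppress these signs.

A **top cycle** is an $s\in C_{n+1}(M)$ with $\delta s=0$. Equivalently, $s$ is invariant under all $X_H$. We also view $s$ as a section of a line bundle on $M$; its zero set $S\subset M$ is a union of leaves. The chain map $V\mapsto i_Vs$ induces
$$\cap s:H^k_{LJ}(U)\to H^{LJ}_{n+1-k}(U).$$
Call $s$ **dualizing on $U$** if these maps are all bijective. Call it **dualizing at $x$** if the same holds for the complexes of germs at $x$.

Every isomorphism (1) of $H^\bullet_{LJ}$-modules has the form $\cap s$, with $s$ the image of $1$. The manifold is orientable and unimodular exactly when it has a nowhere-zero top cycle. Such a cycle is dualizing on every open set, and this is the theorem of [1, 2].

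### The criterion

A zero $x$ of $s$ is **clean** if, near $x$:

* $S$ is a submanifold of some codimension $c\ge1$;
* $|s|$ is bounded above and below by positive multiples of $\operatorname{dist}(\cdot,S)^p$, for some integer $p\geq1$;
* the leaves in $S$ have constant dimension.

The first two conditions cover transverse zeros and Morse–Bott zeros.

Suppose the leaf through a clean zero $x$ has odd dimension $2r-1$ and codimension $m$. Put
$$\tau=\frac{c\,(m+r)}{p+c},$$
and consider the condition

> **(N)** Either $\tau=m$, or the numerator of $\tau$ in lowest terms exceeds $m$.

Let $\tilde x=(x,0)$. Let $\mathfrak g$ be the conormal space of $S\times\mathbb R$ at $\tilde x$, with the Lie bracket $[dg,dh]=d\{g,h\}$. Since the leaf is odd-dimensional, some field $\partial_t-X_H$ vanishes at $\tilde x$. Let $A$ be its linearization on the normal space of $S\times\mathbb R$. We need $A$ in the statement only when $c=2$, where it will be seen not to depend on $H$.

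**Theorem 1.** *Let $s$ be a top cycle and $x$ a zero of $s$.*

*(a) If the leaf through $x$ has even dimension, then $s$ is not dualizing at $x$.*

*(b) If the leaf has odd dimension and $x$ is clean, then $s$ is dualizing at $x$ if and only if one of the following holds:*

* *(i) $c=1$ and (N) holds;*
* *(ii) $c=2$, $A$ has non-real eigenvalues, and (N) holds;*
* *(iii) $c\ge3$, $\mathfrak g$ is a compact simple Lie algebra, and $\sum_{l=r}^{p}\dim(\operatorname{Sym}^l\mathfrak g)^{\mathfrak g}=1$.*

*Consequently, if all zeros of $s$ are clean, then $s$ is dualizing on every open subset of $M$ if and only if every zero lies on an odd-dimensional leaf and satisfies (i), (ii) or (iii). In that case (1) holds.*

The theorem of [1, 2] is the case $S=\emptyset$. Part (a) needs no cleanness, and immediately gives a converse to that theorem.

**Corollary 2.** *Suppose all leaves of $M$ have even dimension, for example $M$ is Poisson. Then some top cycle is dualizing on every open subset if and only if $M$ is orientable and unimodular.*

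With odd-dimensional leaves, the improvement is strict in every dimension $n\geq2$.

**Theorem 3.** *Every connected orientable manifold of dimension $n\ge2$ has a non-unimodular Jacobi structure with a top cycle that is dualizing on every open subset. On every sphere $S^n$, $n\geq2$, there is a real-analytic such structure. Each of (i), (ii), (iii) occurs on a sphere.*

The last theorem assumes duality only on $M$ itself, and nothing about the zeros.

**Theorem 4.** *(a) A top cycle on an orientable Jacobi surface $M$ is dualizing on $M$ if and only if each of its zeros lies on a one-dimensional leaf and has finite order $p$, with $p=1$ or $p$ even.*

*(b) Let $\mathfrak h$ be a real Lie algebra of finite dimension at least 2. Let $M$ be $\mathfrak h^*$ or the unit sphere of $\mathfrak h$, with the Jacobi structures of [1]. Then some top cycle is dualizing on $M$ if and only if $\mathfrak h$ is unimodular.*

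## 3. Reduction to a transversal

Let $\mathcal K$ be the mapping cone of $V\mapsto i_Vs$, viewed as a complex of sheaves on $M$. We grade cones by the degree of forms. The complex $\mathcal K$ is bounded, consists of fine sheaves, and is exact off $S$. Hence **$s$ is dualizing on every open set if and only if it is dualizing at every zero.** The last assertion of Theorem 1 therefore follows from (a) and (b).

**Lemma 5.** *Near $\tilde x$ there is a decomposition $\tilde M=\mathbb R^{2r}\times T$, with $\tilde x=(0,0)$, such that*
$$\Pi=\omega^{-1}+\pi,\qquad \partial_t=\tfrac12\,b\cdot\partial_b+Z+X_H,\qquad s=\omega^r\wedge\mu .$$
*Here $\omega$ is the standard symplectic form in the coordinates $b$. The Poisson tensor $\pi$, the vector field $Z$ and the top form $\mu$ live on $T$, and $\mu$ is invariant under the Hamiltonian fields of $\pi$. With $m=\dim T$,*
$$\pi(0)=0,\qquad\mathcal L_Z\pi=-\pi,\qquad \mathcal L_Z\mu=(m+r)\mu.\tag{2}$$
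*The leaf of $M$ below $(b,w)$ has dimension $2r+\operatorname{rk}\pi_w-1$ if $Z_w\in\operatorname{im}\pi_w$, and $2r+\operatorname{rk}\pi_w$ otherwise.*

*Proof.* Weinstein's splitting theorem [9] gives $\Pi=\omega^{-1}+\pi$ with $\pi(0)=0$. Any field $Y$ with $\mathcal L_Y\Pi=-\Pi$ satisfies
$$Y\{g,h\}=\{Yg,h\}+\{g,Yh\}-\{g,h\}.\tag{3}$$
Put $a_i=\partial_tb_i-b_i/2$. Applying (3) to $b_i,b_j$ gives $X_{b_i}a_j=X_{b_j}a_i$. The $X_{b_i}$ form a constant frame of $\mathbb R^{2r}$. So the Poincaré lemma with parameters gives $H$ with $a_i=\{H,b_i\}$.

The field $Z=\partial_t-X_H-\frac12b\cdot\partial_b$ then kills every $b_i$. For a function $h$ on $T$, apply (3) with $Y=\partial_t-X_H$ to $b_i,h$. This gives $\{b_i,Zh\}=0$, so $Z$ is a vector field on $T$.

Invariance of $s$ under the $X_{b_i}$ gives $s=\omega^r\wedge\mu$. Equations (2) follow from $\mathcal L_{\partial_t}\Pi=-\Pi$ and $\mathcal L_{\partial_t}s=(2r+m)s$.

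Finally, the tangent space to a leaf of $M$ is the projection of $\operatorname{im}\Pi$ along $\partial_t$. We have $\partial_t\in\operatorname{im}\Pi$ exactly when $Z\in\operatorname{im}\pi$. ∎

Let $K_T$ be the cone of $V\mapsto i_V\mu$ on germs at $0\in T$ of all multivectors and forms. Define
$$D=\mathcal L_Z+k\ \text{ on $k$-vectors},\qquad D=\mathcal L_Z-k-r\ \text{ on $k$-forms}.$$
By (2), $D$ is a chain endomorphism of $K_T$.

**Lemma 6.** *There is a long exact sequence*
$$\cdots\to H_{k+2r}(\mathcal K_x)\to H_k(K_T)\xrightarrow{D}H_k(K_T)\to H_{k+2r-1}(\mathcal K_x)\to\cdots$$
*Thus $s$ is dualizing at $x$ if and only if $D$ is bijective on $H_\bullet(K_T)$.*

*Proof.* Let $\tilde K$ be the cone of $V\mapsto i_Vs$ on all germs at $\tilde x$, homogeneous or not. Let $\mathcal D$ be $\mathcal L_{\partial_t}+k$ on $k$-vectors and $\mathcal L_{\partial_t}-k$ on $k$-forms. This is a chain map. Solving a linear ODE in $t$ shows that
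$$0\to\mathcal K_x\to\tilde K\xrightarrow{\mathcal D}\tilde K\to0$$
is exact.

Both complexes forming $\tilde K$ are Lie algebroid complexes, and the map between them is $V\mapsto V\otimes s$. This map commutes with $i_{dH}$. By Cartan's formula, $\mathcal L_{X_H}$ is therefore null-homotopic on $\tilde K$. On homology we may thus replace $\partial_t$ by $\frac12b\cdot\partial_b+Z$ in $\mathcal D$.

Each of the two complexes is a double complex whose differential in the $\mathbb R^{2r}$ direction is the de Rham differential, with parameters in $T$. By the Poincaré lemma, the inclusions $V\mapsto V$ and $\alpha\mapsto\omega^r\wedge\alpha$ of tensors from $T$ are quasi-isomorphisms. They are compatible with the two contraction maps, so $H_k(K_T)\cong H_{k+2r}(\tilde K)$.

On $\omega^r\wedge\Omega^k(T)$, the modified operator is $r+\mathcal L_Z-(k+2r)=D$. It is also $D$ on multivectors. ∎

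## 4. Proof of Theorem 1

Write $\mu$ as $f$ times a coordinate volume form. Then $f(0)=0$.

### Part (a)

We have
$$H_0(K_T)=\Omega^0/(\delta\Omega^1+f\,\Omega^0).$$
Since $\pi(0)=0$ and $f(0)=0$, evaluation at $0$ is well defined on this quotient. The leaf is even-dimensional, so $Z(0)\neq0$. Hence there is a germ $g$ with $Zg=rg$ and $g(0)=1$. Its class is nonzero and is killed by $D$. Lemma 6 proves (a).

### Part (b)

**Step 1: Taylor series.** By cleanness, $T$ has coordinates $(u,y)\in\mathbb R^c\times\mathbb R^{m-c}$ with $|f|\asymp|u|^p$. The leaves in $S$ near $x$ have dimension $2r-1$. By Lemma 5, both $\pi$ and $Z$ vanish along $u=0$. Moreover,
$$f=P_y(u)+O(|u|^{p+1}),$$
where $P_y$ is homogeneous of degree $p$ and vanishes only at $u=0$. In particular, $p$ is even if $c\ge2$.

Since $f$ is not a zero divisor, we may replace $K_T$ by $\Omega^\bullet/f\Omega^\bullet$. Every derivative of $1/f$ is bounded by a negative power of $|u|$, so every function flat along $u=0$ is divisible by $f$. By Borel's lemma, we may therefore compute this quotient using formal series in $u$. Their coefficients are smooth functions of $y$ on a common neighbourhood of $0$. We work with such series from now on.

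**Step 2: the linear part of $Z$.** The group of linear maps preserving $P_y$ is compact. Its Lie algebra $\mathfrak o_y$ thus consists of maps that are skew for one inner product.

Suppose a linear vector field with matrix $L$ multiplies $P_y\,du$ by a constant $\kappa$ under Lie derivative. Then it multiplies $P_y$ by a constant, say $pa$, so $L-aI\in\mathfrak o_y$. Elements of $\mathfrak o_y$ are traceless, so $\kappa=(p+c)a$. Therefore
$$L\in\frac{\kappa}{p+c}\,I+\mathfrak o_y.\tag{4}$$

Let $A(y)$ be the normal linearization of $Z$ along $u=0$. Apply (4) to the leading term of $\mathcal L_Z\mu=(m+r)\mu$. We get
$$A(y)=\lambda I+R(y),\qquad R(y)\in\mathfrak o_y,\qquad\lambda=\frac{m+r}{p+c}=\frac\tau c>0 .$$

**Step 3: a normal form.** Let $J$ be the ideal generated by the $u_i$. On $J^j/J^{j+1}$, the field $Z$ acts by a matrix depending on $y$ whose eigenvalues have real part $j\lambda$. So $Z$ is bijective on $J$. Since $Zy_a\in J$, we can add elements of $J$ to the $y_a$ to achieve $Zy_a=0$.

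Likewise, $w\mapsto Zw-A(y)w$ is bijective on $(J^2)^c$, because its eigenvalues in degree $j\ge2$ have real part $(j-1)\lambda$. After adding elements of $J^2$ to the $u_i$, we have
$$Z=(A(y)u)\cdot\partial_u .$$

Give $u_i$ and $du_i$ weight $1$, give $\partial_{u_i}$ weight $-1$, and give $y,dy,\partial_y$ weight $0$. Then $\mathcal L_Z$ preserves weight and is linear over functions of $y$. Its eigenvalues on tensors of weight $j$ have real part $j\lambda$. Indeed, the terms involving $\partial A/\partial y$ raise the polynomial degree of the coefficients, so they are strictly triangular.

By (2), $\mu$ has pure weight $p+c$, so $f=P_y$. Similarly, $\pi$ can only have a component of weight $-1/\lambda$. Since $\pi$ vanishes along $u=0$, its weights are at least $-1$. Therefore
$$\pi=\tfrac12\sum C_{ij}^k(y)\,u_k\,\partial_{u_i}\wedge\partial_{u_j},\qquad\text{and }\pi=0\text{ unless }\lambda=1.$$

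This defines a family of Lie algebras $\mathfrak g_y$ with $\mathfrak g_0=\mathfrak g$. By (2), $R(y)$ acts on $\mathfrak g_y$ as a derivation. Applying (4) with $\kappa=0$ to the fields $X_{u_i}$ shows that $\mathfrak g_y$ acts through $\mathfrak o_y$. Thus $\mathfrak g_y$ is a compact Lie algebra.

If $c\le2$, it is abelian, so $\pi=0$ as a series. Hamiltonian fields vanishing at $\tilde x$ then have zero normal linearization. Hence $A=A(0)$, whatever the choice of $H$.

**Step 4: a finite complex.** Let $W_k$ be the part of $\Omega^k/P_y\Omega^k$ of weight $j$, where
$$j\lambda=k+r.$$
Put $W_k=0$ if there is no such integer $j$.

Either $\delta=0$, or $\lambda=1$ and $\delta$ lowers both $j$ and $k$ by one. So $W$ is a subcomplex, and the product of the other weight spaces is a complementary subcomplex. On each of those other weight spaces, the eigenvalues of $D$ have nonzero real part at every $y$. Hence $D$ is bijective on the complement, with no need to shrink the neighbourhood.

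Let $\mathcal O$ be the local ring of germs of functions of $y$. Multiplication by $P_y$ is injective for each $y$, so $W_k$ is a free $\mathcal O$-module of finite rank. The $y_a$ are Casimirs killed by $Z$, so $\delta$ and $D$ are $\mathcal O$-linear. A bounded complex of finite free $\mathcal O$-modules is exact if and only if its fibre at $y=0$ is exact. By Lemma 6,
$$s\text{ is dualizing at }x\iff\operatorname{Cone}(D:W\to W)\big|_{y=0}\text{ is exact}.\tag{5}$$

**Step 5: the cases $c=1,2$.** Here $\delta=0$, so (5) says that $D$ has no zero eigenvalue on $W|_{y=0}$. By triangularity, we may compute eigenvalues as if $A(y)$ were constant. Put $q=p/c$, so that
$$(q+1)\tau=m+r.$$

Let $c=1$. The quotient by $P_y$ has the monomial basis
$$u^j\,dy_I\quad(0\le j<q),\qquad u^{j-1}du\wedge dy_I\quad(1\le j\le q).$$
The corresponding eigenvalue of $\mathcal L_Z$ is $j\tau$.

Let $c=2$. If $R(0)=0$, then $D$ vanishes on the nonzero space $W_m|_{y=0}\cong\operatorname{Sym}^p\mathfrak g/\mathbb RP_0$, and duality fails.

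If $R(0)\ne0$, choose a complex linear coordinate $z$ with $Zz=(\lambda+i\beta)z$ at $y=0$, where $\beta\neq0$. The polynomial $P_0$ is rotation invariant, so it is a multiple of $|z|^{2q}$. The complexified quotient has a monomial basis of eigenvectors. Those with real eigenvalue are
$$|z|^{2j}dy_I\quad(0\le j<q),\qquad|z|^{2j-2}\theta\wedge dy_I\quad(1\le j\le q),$$
where $\theta\in\{z\,d\bar z,\ \bar z\,dz,\ dz\wedge d\bar z\}$. The eigenvalue is again $j\tau$.

For both lists, duality fails exactly when there are integers $j,k$ with
$$j\tau=k+r,\qquad1\le j\le q,\qquad k\ge0,\qquad(j,k)\ne(q,0).$$
(The bound $k<m$ is automatic, and $j=0$ is impossible because $r\ge1$.)

Put $\ell=q+1-j$, so that $\ell\tau=m-k$. Failure then means that $\ell\tau$ is an integer at most $m$ for some integer $\ell\ge1$, excluding the case $\ell=1$, $\tau=m$. The bound $\ell\le q$ follows from $\ell\tau\le m$.

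The least positive integer of the form $\ell\tau$ is the numerator of $\tau$. If $\tau=m$, only the excluded case occurs. So duality holds exactly under (N). This proves (i) and (ii).

**Step 6: the case $c\geq3$.** The compact algebra $\mathfrak g$ is the direct sum of its centre and its simple ideals. The derivation $R(0)$ preserves each summand. Being skew, it splits the centre into invariant subspaces of dimension at most 2.

Suppose $\mathfrak g$ is not simple. Since $c\ge3$, there is then a proper nonzero subspace of $\mathfrak g^*$ invariant under both $\mathfrak g$ and $R(0)$. Let $h$ be the squared norm of the orthogonal projection onto it. The polynomial $h^{p/2}$ is invariant under $\mathfrak g$ and $R(0)$. It is not a multiple of $P_0$, because it vanishes at some $u\ne0$.

Thus $h^{p/2}du\wedge dy$ is a nonzero element of $W_m|_{y=0}$ killed by both $\delta$ and $D$. No $y$-derivatives enter this computation, since the form contains every $dy_a$. The cone in (5) is therefore not exact in top degree, and duality fails.

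Now suppose $\mathfrak g$ is simple. Then $\pi\ne0$, so $\lambda=1$ and $p=r+(m-c)$. A smooth family of Lie algebras is locally trivial near a semisimple member [13]. So a $y$-dependent linear change of $u$ makes the $C^k_{ij}$ constant.

All derivations of $\mathfrak g$ are inner. Hence $(R(y)u)\cdot\partial_u$ is Hamiltonian and acts as zero on homology. The remaining part of $D$, namely $\mathcal L_{u\cdot\partial_u}-k-r$, vanishes on $W_k$. Thus $D=0$ on $H(W)$, and duality holds exactly when $W$, or equivalently $W|_{y=0}$, is exact.

A form $g(u)\,du_I\wedge dy_{I'}$ has the weight required for $W$ exactly when $\deg g=r+|I'|$. So $W|_{y=0}$ is a direct sum of shifted Chevalley–Eilenberg chain complexes of $\mathfrak g$. The coefficient modules, each occurring at least once, are
$$\operatorname{Sym}^l\mathfrak g\quad(r\le l<p),\qquad\operatorname{Sym}^p\mathfrak g/\mathbb RP_0.$$
For a semisimple Lie algebra and a finite-dimensional module $V$, Whitehead's theorem gives $H_\bullet(\mathfrak g,V)=H_\bullet(\mathfrak g)\otimes V^{\mathfrak g}$. Exactness therefore means that none of these modules has a nonzero invariant. By complete reducibility, this is (iii). ∎

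## 5. Examples and proof of Theorem 3

There are no boundaries in top degree. Hence:
$$\text{if $s$ is dualizing on $U$, every top cycle on $U$ is a function multiple of $s$.}\tag{6}$$
In particular, a dualizing cycle with a zero rules out unimodularity.

### A direct check

On $\mathbb R^2$ take $\Lambda=x\,\partial_x\wedge\partial_y$ and $E=-\partial_y$. In the notation of [1], $s=(0,x\,dx\wedge dy)$ is a top cycle. Here $c=p=r=m=\tau=1$, so (N) holds.

The cokernel of $V\mapsto i_Vs$ is the chain complex modulo $x$, whose coefficients are functions of $y$. The explicit formula for $\delta$ in [1] gives
$$\begin{aligned}\delta(0,\,g\,dx\wedge dy)&=(g'\,dx\wedge dy,\ g\,dx),\\ \delta(h\,dx\wedge dy,\ a\,dx+b\,dy)&=((h-a')\,dx-b'\,dy,\ -b),\\ \delta(a\,dx+b\,dy,\ g)&=g'-b.\end{aligned}$$
This complex is exact, as Theorem 1 predicts.

### Arbitrary orientable manifolds

Embed $S^1\times\mathbb R^{n-1}$ as an open subset of $M$, with coordinates $(y,w)$. Choose $v(w)$ equal to $1$ outside a compact set and attaining $0$ as a regular value. Put
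$$V=v\nabla v,\qquad h=-\tfrac1n\big((n+1)|\nabla v|^2+v\Delta v\big),\qquad\Lambda=V\wedge\partial_y,\qquad E=h\,\partial_y,$$
and extend $\Lambda,E$ by zero. Then $\Pi=e^{-t}(V+h\partial_t)\wedge\partial_y$ is a wedge of commuting fields, so it is Poisson. Thus $(\Lambda,E)$ is Jacobi.

Since $\operatorname{div}(v^nV)+nhv^n=0$, both fields preserve
$$s=v^ne^{(n+1)t}\,dw\wedge dy\wedge dt .$$
Hence $\delta s=0$. By orientability, $s$ extends from a neighbourhood of $S^1\times\operatorname{supp}(v-1)$ to a top chain on $M$ with no further zeros. The extension is a cycle, because $\Pi$ vanishes outside that set.

Along $v=0$ we have $\Lambda=0$ and $E\neq0$. So the zeros are clean, with
$$c=r=1,\qquad m=n-1,\qquad p=n,\qquad\tau=\frac n{n+1}.$$
The numerator $n$ exceeds $m$, so (i) holds. By Theorem 1 and (6), the structure satisfies duality and is not unimodular.

### Analytic examples on spheres

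On $(\mathbb R^{2r}\times\mathbb R^c)\setminus\{0\}$ take
$$\Pi=\omega^{-1}+\pi,\qquad Y=\tfrac12b\cdot\partial_b+(Au)\cdot\partial_u,\qquad s=P(u)\,\omega^r\wedge du,$$
with the following data. Here $R\ne0$ is skew, and $\mathfrak g$ is any compact simple Lie algebra with an invariant norm.

| Type | $c$ | $r$ | $\pi$ | $P$ | $A$ | $M$ |
|---|---|---|---|---|---|---|
| (i) | $1$ | $\ge1$ | $0$ | $u$ | $\frac{r+1}2$ | $S^{2r}$ |
| (ii) | $2$ | $\ge1$ | $0$ | $\lVert u\rVert^{2r}$ | $\frac{r+2}{2r+2}I+R$ | $S^{2r+1}$ |
| (iii) | $\dim\mathfrak g$ | $2$ | Lie–Poisson | $\lVert u\rVert^2$ | $I$ | $S^{\dim\mathfrak g+3}$ |

With $n=2r+c-1$, each row satisfies $\mathcal L_Y\Pi=-\Pi$, $\mathcal L_Ys=(n+1)s$ and $\delta s=0$. The flow of $Y$ identifies the space analytically with $S^n\times\mathbb R$, taking $Y$ to $\partial_t$. We obtain an analytic Jacobi structure on $S^n$ and a top cycle.

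The cycle vanishes exactly on the leaf $S^{2r-1}$, and does so cleanly, with $m=c$. In the first row $\tau=(r+1)/2$, and in the second $\tau=(r+2)/(r+1)$; both satisfy (N). In the third row $r=p=2$ and $\dim(\operatorname{Sym}^2\mathfrak g)^{\mathfrak g}=1$. Theorem 1 and (6) complete the proof of Theorem 3. ∎

## 6. Proof of Theorem 4

If $\Lambda$ and $E$ vanish at $x$, then every boundary in $C_0(M)$ vanishes at $x$. If also $s(x)=0$, the class of $1$ is not in the image of $\cap s$. Thus
$$\text{a cycle dualizing on $M$ has no zero on a point leaf.}\tag{7}$$

### Part (b)

If $\mathfrak h$ is unimodular, so are both manifolds [1, §§4.4, 4.7].

Otherwise $\chi=\operatorname{tr}\operatorname{ad}\in\mathfrak h^*$ is nonzero. The Lie–Poisson tensor vanishes at $0$ and at $\chi$, and the Hamiltonian field of $\xi\in\mathfrak h$ has divergence $\chi(\xi)$. An invariant top form must vanish at any zero of a Hamiltonian field where the divergence is nonzero.

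So every top cycle on $\mathfrak h^*$ vanishes at the point leaf $0$. The Poissonization of the sphere is $\mathfrak h^*\setminus\{0\}$ [1, §2.2], so every top cycle on the sphere vanishes at the point leaf determined by $\chi$. Now apply (7).

### Part (a)

At a point of a one-dimensional leaf we have $r=m=1$. A zero of finite order $p$ there is clean, with $c=1$ and $\tau=2/(p+1)$. Condition (N) says exactly that $p=1$ or $p$ is even. Sufficiency follows from Theorem 1.

For necessity, suppose $s$ is dualizing on $M$.

**The zero set.** By (7), $S$ contains no point leaf. A zero on a two-dimensional leaf is interior to $S$. At any other zero, the transverse model is $Z=\phi(u)\partial_u$, $\mu=f(u)\,du$, with $\phi(0)=f(0)=0$. By (2),
$$F:=\phi f\quad\text{satisfies}\quad F'=2f.\tag{8}$$

Every critical point of $F$ is a zero of $F$. So between two zeros of $f$, the function $F$ has no nonzero extremum, and both $F$ and $f$ vanish identically there. The zero set of $f$ is therefore a point or an interval.

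It follows that $S$ is locally connected, and that the order of vanishing, finite or infinite, is locally constant on $S$.

Let $S_0$ be a component of $S$, and let $U=M\setminus(S\setminus S_0)$, an open set. Apply Mayer–Vietoris for $\mathcal K$ to $M=U\cup(M\setminus S_0)$. The intersection is $M\setminus S$, where $\mathcal K$ is acyclic. Hence $s$ is dualizing on $U$.

Write $s=g\nu$ with $\nu\in C_3(U)$ nowhere zero. Two cases must be excluded.

**Infinite order.** We first show that $g\log|g|$, extended by zero, is smooth and flat along $S_0$. It suffices to treat $f\log|f|$ on a side of $u=0$ where $f\neq0$, say $u>0$.

By (8), $F=2\int_0^uf$, so $\phi>0$ there, and $F'/F=2/\phi$. If $\phi'(0)>0$, then $|F|$ is bounded below by a power of $u$, contradicting flatness. Hence $\phi'(0)=0$. For every $N$,
$$\big(\log(|f|/\phi^N)\big)'=\frac{2-(N+1)\phi'}{\phi}>0$$
for small $u>0$, so $f=O(\phi^N)$. Since $f'/f=(2-\phi')/\phi$, the $j$-th derivative of $f\log|f|$ is
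$$O\big(|f|\,(1+|\log|f||)\,\phi^{-j}\big).$$
This tends to $0$, which proves the claim.

Let $\theta\in C^1(U)$ be the modular cocycle, defined by $\nabla\nu=\theta\otimes\nu$. Since $\nabla s=0$, we have $\sigma g=-g\theta$, and so
$$\nabla(\log|g|\cdot s)=-\theta\otimes s\quad\text{on }U.$$
Thus $[\theta]\cap s=0$. Injectivity gives $\theta=\sigma w$ for some function $w$. Then $e^{-w}\nu$ is a nowhere-zero top cycle on $U$, contradicting (6).

**Odd order $p\ge3$.** Now $S_0$ is an embedded curve. It is oriented by $E$, hence two-sided. On $U$, the cone $\mathcal K$ is quasi-isomorphic to the complex of fine sheaves $\mathcal Q=C_\bullet/gC_\bullet$. Let $\mathcal H_k$ denote its homology sheaves, which are supported on $S_0$.

In the normal form of §4 we have $\lambda=2/(p+1)$, so
$$W_1=0,\qquad W_0=\mathbb R\,u^{(p+1)/2}\ne0.$$
By Lemma 6, $\mathcal H_3=0$, and each stalk of $\mathcal H_2$ on $S_0$ is the line corresponding to $u^{(p+1)/2}\omega$.

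Contraction with $\Pi$ kills boundaries in degree 2, since these locally have the form $da\wedge du$. It therefore embeds $\mathcal H_2$ in the sheaf of functions modulo $g$, with image spanned locally by $u^{(p+1)/2}$.

The globally defined function $G=i_{\partial_t}i_\Pi s$ equals $\pm\phi f$ locally. This is a nonzero constant times $u^{p+1}$, up to a flat term. Since $S_0$ is two-sided, $|G|$ has a smooth square root near $S_0\times\mathbb R$, changing sign across it if $(p+1)/2$ is odd. This root defines a nonzero global section of $\mathcal H_2$.

Because $\mathcal H_3=0$, the sequence
$$0\to\mathcal Q_3\to\ker(\delta|_{\mathcal Q_2})\to\mathcal H_2\to0$$
is exact. As $\mathcal Q_3$ is fine, $H_2(\mathcal Q(U))=\Gamma(U,\mathcal H_2)\neq0$. This contradicts duality on $U$. ∎

## 7. Scope

In dimensions at least 3, non-clean zeros on odd-dimensional leaves are not classified explicitly; Lemma 6 is the criterion available for them. Outside the cases of Theorem 4, the necessity statements concern duality on all open subsets. The sufficiency statements always give the global duality (1).
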